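# The massless XXZ chain with a boundary: factorization of the correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation functions of the XXZ chain with a longitudinal boundary field are known as multiple integrals, whose multiplicity grows with the distance from the boundary. We prove that all of them are determined, through universal polynomials, by one function of one variable and two functions of two variables. This holds at finite length, in every regular Bethe state. For $-1<\Delta<1$ we also prove the passage to the half-infinite chain, where the three functions are given by single and double integrals of elementary functions.

## 1 Introduction

We consider the half-infinite spin chain

$$
\mathcal H_B=-\frac12\sum_{n\ge1}\left(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\,\sigma^z_n\sigma^z_{n+1}\right)+h\sigma_1^z,\qquad -1<\Delta<1. \tag{1.1}
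$$

Kojima [1] extended the free field method of [2] to this regime and wrote the correlation functions of the first $n$ sites as $n$-fold integrals. Kitanine, Kozlowski, Maillet, Niccoli, Slavnov and Terras derived $n$-fold integrals from the Bethe ansatz [3]. They reduced some correlation functions to single integrals at the free fermion point [4]. For non-longitudinal fields, Niccoli and Terras obtained multiple integrals for a class of local operators [5], and Bargheer, Batmunkh and Ryan computed the one-point functions of the end spins [6].

For the chain without boundary, the integrals factorize. Boos and Korepin discovered this [7], and it was explained by the reduced qKZ equation [8] and the fermionic basis [9]. Formulas in terms of three functions $\varphi,\omega,\omega'$ were proposed in [10]; see [11] for finite periodic chains. Fukai [12] recently proved Pfaffian formulas for products of certain local one-forms and two-forms, and left open whether these products account for all local operators. To our knowledge, no factorization of general correlation functions has been established for the interacting chain with a boundary.

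This paper proves such a factorization.

- **Theorem 1** expresses a complete family of correlation functions of the finite open chain as polynomials in three functions $\varphi,\omega,\chi$. The polynomials depend on neither the length nor the state.
- **Theorem 2** gives the half-infinite limit for every $-1<\Delta<1$. Whatever the local operator, only single and double integrals are needed. The condensation of the Bethe roots is proved as part of the argument.

The polynomials are produced by a finite algorithm, which we carry out for two points. We do not have a closed formula for them in general. In Theorem 2 the magnetization tends to zero after the length tends to infinity. We work with the spin chain itself and do not use the free field formulas.

Several tools are borrowed. We use Sklyanin's Bethe ansatz [13] and the norm formula of [3]. The functional $\ell_\beta$ below is a boundary analogue of the linear integral equation in [14]. Scalar products are treated by the idea of Belliard and Slavnov [15]. Appendix B adapts the continuity method developed for periodic chains in [16, 17, 18].

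Section 2 defines the three functions and states Theorem 1, which is proved in Section 3. Section 4 treats the half-infinite chain and gives explicit formulas. Appendix A collects facts on Bethe vectors, and Appendix B locates the roots of the ground state.

## 2 Formulation

Conjugation by $\sigma^z$ on the even sites turns $2\mathcal H_B$ into the half-infinite version of

$$
H=\sum_{n=1}^{L-1}\left(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\operatorname{ch}\eta\,\sigma^z_n\sigma^z_{n+1}\right)+\operatorname{sh}\eta\,(\coth\mu\,\sigma_1^z+\coth\nu\,\sigma_L^z),
$$

where $\operatorname{ch}\eta=-\Delta$ and $\operatorname{sh}\eta\coth\mu=2h$. All expectation values below refer to $H$. We abbreviate

$$
m=\mu-\eta/2,\qquad X(u)=\operatorname{sh}^2u,\qquad c(v)=\coth(v+m).
$$

Let $R(u)$ be the six-vertex matrix with weights $\operatorname{sh}(u+\eta),\operatorname{sh}u,\operatorname{sh}\eta$, and let $K(u;\mu)=\operatorname{diag}(\operatorname{sh}(\mu+u),\operatorname{sh}(\mu-u))$. With every $R$ evaluated at $u-\eta/2$, put

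$$
U(u)=R_{01}\cdots R_{0L}\,K_0(u-\tfrac\eta2;\nu)\,R_{0L}\cdots R_{01},\qquad
T(u)=\frac{\operatorname{tr}_0K_0(u+\frac\eta2;\mu)U(u)}{\operatorname{sh}(2u+\eta)\operatorname{sh}(2u-\eta)}.
$$

The operators $T(u)$ commute. On a Bethe state with roots $\lambda_1,\dots,\lambda_M$ their eigenvalue is

$$
\tau(u)=\sum_\pm p(\pm u)\frac{Q(\pm u-\eta)}{Q(u)},\qquad Q(u)=\prod_j\big(X(u)-X(\lambda_j)\big),
$$

$$
p(u)=\frac{\operatorname{sh}(u+m)\operatorname{sh}(u+\nu-\frac\eta2)\operatorname{sh}^{2L}(u+\frac\eta2)}{\operatorname{sh}2u\,\operatorname{sh}(2u-\eta)}.
$$

The Bethe equations read $\sum_\pm p(\pm\lambda_j)Q(\pm\lambda_j-\eta)=0$. We call the state *regular* if:

- the $X(\lambda_j)$ are distinct;
- $\operatorname{sh}2\lambda_j$, $\operatorname{sh}(\lambda_i\pm\lambda_j\pm\eta)$ and $p(\pm\lambda_j)$ are nonzero;
- the Jacobian of the logarithmic Bethe equations, called the Gaudin matrix, is invertible.

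Its left and right eigenvectors can then be normalized by $\langle\lambda|\lambda\rangle=1$ (Appendix A). Put $T^0=T$ and $T^1=\partial_\mu T$. For $\epsilon\in\{0,1\}^n$ we study

$$
G_\epsilon(\beta_1,\dots,\beta_n)=\frac{\langle\lambda|T^{\epsilon_1}(\beta_1)\cdots T^{\epsilon_n}(\beta_n)|\lambda\rangle}{\tau(\beta_1)\cdots\tau(\beta_n)}. \tag{2.1}
$$

**Local operators.** The functions (2.1) contain all local correlation functions. Suppose $\operatorname{sh}2\eta\ne0$, and let $E$ be the energy of the state. By (A.2), the derivatives of $T^0/\tau$ and $T^1/\tau$ at $\eta/2$ are

$$
\frac{H-E}{\operatorname{sh}\eta},\qquad \coth\mu\,\frac{H-E}{\operatorname{sh}\eta}-\frac{\sigma_1^z}{\operatorname{sh}^2\mu}.
$$

Starting from $\sigma_1^z$, products and commutators with $H$ give every local operator that conserves the total spin. Indeed, up to an operator on sites $\le k$,

$$
[H,\sigma_k^z]=4(\sigma_k^-\sigma_{k+1}^+-\sigma_k^+\sigma_{k+1}^-).
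$$

Multiplication by $1\pm\sigma_k^z$ separates the two hopping terms, and their commutator yields $\sigma_{k+1}^z$. The hopping terms and the $\sigma^z$'s generate all spin-conserving operators. Operators that change the total spin have expectation zero.

Hence for each local $O$ there is a finite sum over words $\epsilon$ of various lengths $n$,

$$
\langle\lambda|O|\lambda\rangle=\sum_\epsilon a_\epsilon(O)\,\partial_{\beta_1}\cdots\partial_{\beta_n}G_\epsilon\Big|_{\beta_1=\dots=\beta_n=\eta/2}. \tag{2.2}
$$

The $a_\epsilon(O)$ are polynomials in $\operatorname{sh}\eta,\operatorname{sh}\mu,\operatorname{ch}\mu$, independent of $L$ and of the state.

**The three functions.** Set

$$
Q_j(u)=\frac{Q(u)}{X(u)-X(\lambda_j)},\qquad N_j=\frac{\tau(\lambda_j)Q_j(\lambda_j)}{p(\lambda_j)Q(\lambda_j-\eta)},\qquad \rho(u)=\frac{p(u)Q(u-\eta)}{\tau(u)Q(u)},
$$

so that $\rho(u)+\rho(-u)=1$. Define a functional on functions of $v$, and an auxiliary function, by

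$$
\ell_\beta(f)=\rho(\beta)f(\beta)+\rho(-\beta)f(-\beta)+\sum_jW_j(\beta)\big(f(\lambda_j)-f(-\lambda_j)\big), \tag{2.3}
$$

$$
g_\beta(u)=\ell_\beta\Big(\frac1{X(v-\eta)-X(u)}\Big)-\frac1{X(\beta)-X(u)}. \tag{2.4}
$$

The weights $W_j$ are fixed by the linear system

$$
g_\beta(\lambda_j)=N_jW_j(\beta),\qquad 1\le j\le M. \tag{2.5}
$$

Up to nonzero row factors, its matrix is the Gaudin matrix. Note that $\ell_\beta(f)=f(\beta)$ for even $f$. The three functions are

$$
\begin{aligned}
\varphi(\beta)&=\ell_\beta(c),\\
\omega(\beta,\beta')&=\sum_\pm\rho(\pm\beta')\,\ell_\beta\big(\coth(v\pm\beta'-\eta)-\coth(v\pm\beta')\big),\\
\chi(\beta,\beta')&=(\ell_\beta\otimes\ell_{\beta'})\big(\coth(v+v'-\eta)\,(c(v')-c(v))\big).
\end{aligned} \tag{2.6}
$$

We write $\varphi_k=\varphi(\beta_k)$, $\omega_{kl}=\omega(\beta_k,\beta_l)$ and $\chi_{kl}=\chi(\beta_k,\beta_l)$.

**Theorem 1.** *For every $n$ and $\epsilon\in\{0,1\}^n$ there is a polynomial $P_\epsilon$ in the $\varphi_k,\omega_{kl},\chi_{kl}$ $(k<l)$ with the following properties. Its coefficients are rational functions of $e^\eta,e^\mu,e^{\beta_1},\dots,e^{\beta_n}$, and no index occurs twice in a monomial. For every $L$, every $\nu$ and every regular Bethe state,*

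$$
G_\epsilon(\beta_1,\dots,\beta_n)=P_\epsilon(\varphi,\omega,\chi) \tag{2.7}
$$

*wherever the coefficients and the three functions are finite.*

## 3 Factorization

Throughout this section $X_k=X(\beta_k)$, $x_i=X(v_i)$ and $y_i=X(v_i-\eta)$. For a single variable $v$ we write $x,y$. An index $k$ on $\ell,g,\rho$ stands for $\beta_k$. For $S=\{k_1<\dots<k_r\}$ and a function $F(v_1,\dots,v_r)$, put

$$
I_S(F)=\sum_{\sigma\in\mathfrak S_r}\operatorname{sgn}\sigma\;(\ell_{k_{\sigma(1)}}\otimes\dots\otimes\ell_{k_{\sigma(r)}})(F).
$$

We omit $S$ when $S=\{1,\dots,n\}$.

### 3.1 An $n$-fold sum

The starting point is a finite-length counterpart of the $n$-fold integrals:

$$
G_\epsilon=\frac{I(F_\epsilon)}{\prod_{i<j}(X_j-X_i)},\qquad
F_\epsilon=\prod_ic(v_i)^{\epsilon_i}\prod_{i<j}\frac{(y_i-X_j)(x_j-X_i)}{y_i-x_j}. \tag{3.1}
$$

To prove it, take the $\beta_k$ generic and let $V=\{\lambda_j\}\cup\{\beta_k\}$. We use the notation $Q_w$, $|w\rangle$ of Appendix A. Apply (A.1) successively for $\beta_n,\dots,\beta_1$, and call $v_i$ the element removed by the $i$-th operator. The numerator of (2.1) becomes

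$$
\sum_{v_1,\dots,v_n\in\pm V}F_\epsilon(v)\,\Sigma(v)\prod_ip(v_i)Q(v_i-\eta),\qquad
\Sigma(v)=\frac{\prod_{i<j}(x_i-x_j)\;\langle\lambda|V\setminus\{v_1,\dots,v_n\}\rangle}{\prod_iQ_{V\setminus v_i}(v_i)}.
$$

Here $\Sigma=0$ if two $x_i$ coincide. Tuples that would remove some $\beta_i$ before it is inserted are killed by the factors $x_j-X_i$.

Let $V'\subset V$ have $M+1$ elements. For $u\in V'$, pair (A.1) for $w=V'\setminus u$ with $\langle\lambda|$. Multiply by $Q_j(u)/Q_{V'\setminus u}(u)$ and sum over $u$. Lagrange interpolation of $Q_j$ gives

$$
\sum_{u\in V'}E_j(u)\frac{\langle\lambda|V'\setminus u\rangle}{Q_{V'\setminus u}(u)}=0,\qquad E_j(u)=\tau(u)Q_j(u)-\sum_\pm p(\pm u)Q_j(\pm u-\eta).
$$

Thus, in each variable, the antisymmetric function $\Sigma$ lies in the kernel of the $M\times(M+n)$ matrix $(E_j(u))_{u\in V}$.

Look for a kernel vector $z_k$ with $z_k(\beta_l)=\delta_{kl}/(Q(\beta_k)\tau(\beta_k))$. The kernel equations are exactly (2.5) for $W_j=p(\lambda_j)Q(\lambda_j-\eta)z_k(\lambda_j)$. So the $z_k$ exist and form a basis of the kernel, and

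$$
\ell_k(f)=\sum_{v\in\pm V}f(v)\,p(v)Q(v-\eta)\,z_k(v),
$$

where $z_k$ is extended evenly. It follows that $\Sigma$ is proportional to $\det z_k(v_i)$. Evaluating at $v_i=\beta_i$ fixes the constant and proves (3.1).

### 3.2 Two moves

From now on the Bethe equations play no role. A *datum* consists of any finite set of points $\lambda_j$ and any numbers $N_j$ and $\rho_k$, such that (2.5) is nonsingular and the denominators below do not vanish on $\pm V$. We prove that the right side of (3.1) equals one polynomial $P_\epsilon$ for all data.

We calculate over the field $\mathbb K=\mathbb C(e^\eta,e^\mu,e^{\beta_1},\dots,e^{\beta_n})$. A *polynomial* in the $v_i$ means a Laurent polynomial in the $e^{2v_i}$. Put $[v]=e^{2v}-1$, and let $\zeta$ range over the $2n$ values $\pm\beta_k$. For $i\neq j$, three kinds of denominator occur:

$$
\text{an arrow } i\to j:\ [v_i-v_j-\eta],\qquad \text{a link}:\ [v_i+v_j-\eta],\qquad \text{a pin}:\ [v_i+m].
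$$

A *term* is a polynomial divided by a product of distinct factors of these kinds. It is *admissible* if, for each of its arrows $i\to j$ and each $\zeta$, the numerator vanishes at

$$
v_i=\zeta+\eta,\qquad v_j=\zeta. \tag{3.2}
$$

The term $F_\epsilon$ is admissible. For $i<j$ and $\zeta=\pm\beta_k$, the required zero is $y_i-X_k$ if $k>i$, and $x_j-X_k$ otherwise.

We temporarily adjoin the moments

$$
\kappa_{r,k}=\ell_k\big(\operatorname{ch}2r(v-\eta)\big)-\operatorname{ch}2r\beta_k,\qquad r\ge1.
$$

Let $\mathcal R_S$ be the $\mathbb K$-span of the monomials in $\varphi,\omega,\chi,\kappa$ whose $\beta$-indices are distinct and lie in $S$. Sections 3.2–3.4 prove

$$
I_S(F)\in\mathcal R_S\quad\text{for every admissible term }F. \tag{3.3}
$$

The proof rests on two moves.

**Tail move.** *Suppose $v_i$ has no pin and no outgoing arrow, and $F$ vanishes at all $v_i=\zeta$. Let $F'=F|_{v_i\to-v_i}$. Then $I_S(F)=-I_S(F')$.*

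Indeed, $F+F'$ is even in $v_i$ and vanishes at every $v_i=\beta_k$.

**Head move.** *Suppose $F$ is admissible, $v_i$ has no pin and no incoming arrow, and $F$ vanishes at all $v_i=\zeta+\eta$. Let $F'=F|_{v_i\to2\eta-v_i}$. Then $I_S(F)=-I_S(F')+I_S(F'')$, where $F''$ is admissible and has no denominator involving $v_i$.*

As a function of $v_i$, the sum $F+F'$ has the form

$$
\Phi(y_i)=\frac{\mathcal N(y_i)}{\prod_{j\ne i}(y_i-x_j)}=\Phi_0(y_i)+\sum_{j\ne i}\frac{r_j}{y_i-x_j},
$$

with ordinary polynomials $\mathcal N,\Phi_0$ and $\mathcal N(X_k)=0$ for all $k$.

The quantity $I_S$ is a sum over points $v_1,\dots,v_r$, weighted by a determinant whose row $j$ lists the weights of the $\ell_k$ at $v_j$. Fix the $v_j$ with $j\ne i$. We may take their $x_j$ distinct, since otherwise two rows are proportional. Summation over $v_i$ replaces row $i$ by $(\ell_k(\Phi))_k$.

If $v_j=\pm\beta_l$, then $r_j=0$ and row $j$ is supported in column $l$, so that column can be ignored in row $i$. In the remaining columns $\Phi(X_k)=0$, and (2.4) gives

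$$
\ell_k(\Phi)=\ell_k\big(\Phi_0(y)-\Phi_0(x)\big)+\sum_jr_j\,g_k(v_j).
$$

By (2.5), each $(g_k(v_j))_k$ that occurs is proportional to row $j$, so it drops out. Hence $F''=\Phi_0(y_i)-\Phi_0(x_i)$. Division by a monic polynomial in $y_i$ preserves (3.2) for the arrows not involving $i$. This proves the head move.

Both moves exchange the arrows and links at $i$. They preserve admissibility, because the assumed zeros in $v_i$ supply (3.2) for the new arrows.

### 3.3 Terms without arrows

We first prove (3.3) when $F$ has no arrows. Replace $F$ by its antisymmetrization, which is

$$
\frac{\text{polynomial}}{\prod_i[v_i+m]}\prod_{i<j}\frac{e^{2v_i}-e^{2v_j}}{[v_i+v_j-\eta]}.
$$

By Schur's Pfaffian identity, the last product is a constant multiple of the Pfaffian of its factors. (For an odd number of variables, adjoin one with $e^{2v}=0$.) So we get a sum of products of terms in one or two variables. By the Laplace expansion of $I_S$, it suffices to treat those.

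Every polynomial in $v$ is a combination of the $\operatorname{ch}2rv$ and the $\operatorname{ch}2r(v-\eta)$. Therefore a term in one variable gives a combination of $1$, $\varphi_k$ and moments.

In two variables, the link and the two pins have no common zero. So we may assume that the link is present and that $v_1$ has no pin. Substituting $v_1=\eta-v_2$ in the numerator changes the term by one without a link. We are left with

$$
J[f]=I_{\{k,l\}}\big(f(v_2)\coth(v_1+v_2-\eta)\big),
$$

where $f$ is $c$ or a polynomial. By definition $J[c]=\chi_{kl}$. For even $f$ we claim that

$$
J[f]=\big(f(\beta_l)-f(\beta_k)\big)\omega_{kl}-\tfrac12\ell_k(f_l)+\tfrac12\ell_l(f_k),\qquad f_k=\operatorname{sh}2v\,\frac{f(v)-f(\beta_k)}{x-X_k}. \tag{3.4}
$$

Use the identity $2\coth(u\pm u')=(\operatorname{sh}2u\mp\operatorname{sh}2u')/(X(u)-X(u'))$, and set

$$
\Omega=\ell_k\Big(\frac{\operatorname{sh}2(v-\eta)}{y-X_l}\Big)-(2\rho_l-1)\operatorname{sh}2\beta_l\;g_k(\beta_l).
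$$

Then (2.4)–(2.6) give $2\omega_{kl}=\Omega-\ell_k\big(\operatorname{sh}2v/(x-X_l)\big)$ and

$$
2(\ell_k\otimes\ell_l)\big(f(v_2)\coth(v_1+v_2-\eta)\big)=f(\beta_l)\Omega+\ell_l\Big(\frac{f\operatorname{sh}2v}{x-X_k}\Big)-2\sum_jf(\lambda_j)\operatorname{sh}2\lambda_j\,N_jW_j(\beta_k)W_j(\beta_l).
$$

Antisymmetrize in $k,l$, so that the last sum cancels. The case $f=1$ shows $\omega_{kl}=\omega_{lk}$, and (3.4) follows.

Finally, for an even polynomial $f$, the difference $f(v_2-\eta)-f(v_1)$ is divisible by the link. So $J[f(\cdot-\eta)]+J[f]$ involves only terms in one variable. This covers all polynomials.

### 3.4 Removal of the arrows

We prove (3.3) by induction on the number of variables, and then on the number of factors in the denominator. Two reductions are available.

First, suppose the graph of arrows and links is disconnected. The conditions (3.2) for different components involve different variables, so $F$ is a sum of products of admissible terms in fewer variables. The Laplace expansion and the induction then apply. In particular, the terms $F''$ produced by head moves can be discarded.

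Second, let $Z$ be the common zero set of the denominator factors $L_e$. Suppose some polynomials $\Pi_\alpha$ have no common zero on $Z$. The Nullstellensatz gives $1=\sum c_\alpha\Pi_\alpha+\sum c_eL_e$, and each $c_eL_eF$ has fewer factors. So we may assume that the numerator is divisible by one of the $\Pi_\alpha$. If $Z$ is empty, nothing remains to be proved.

We shall also use Cauchy's identity: for $|A|\ge|B|$,

$$
\frac{\prod_{i<i'\in A}(\xi_i-\xi_{i'})\prod_{j<j'\in B}(\xi_j-\xi_{j'})}{\prod_{i\in A,\,j\in B}(\xi_i-\xi_j)}=\pm\det\Big(\frac1{\xi_i-\xi_j}\ \Big|\ 1,\xi_i,\dots,\xi_i^{|A|-|B|-1}\Big), \tag{3.5}
$$

and symmetrically for $|A|<|B|$. In each summand of the determinant, a variable occurs in at most one denominator.

**Segments.** Assume the graph is connected and $Z\neq\emptyset$. Give each variable a pair of adjacent integers $(a,a')$, and define a coordinate $t_i$ by

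$$
v_i=(a-a')(t_i+a\eta),\qquad\text{so that}\quad x_i=X(t_i+a\eta),\quad y_i=X(t_i+a'\eta).
$$

We picture $(a,a')$ as a unit segment with tail $a$ and head $a'$. The tail move reflects the segment in its tail, and the head move reflects it in its head. Neither changes $F$ as a function of the $t_i$. A reflection in the integer $q$ requires the numerator to be divisible by $\prod_\zeta[t_i+q\eta-\zeta]$.

Call an arrow or link *straight* if it is a unit times $[t_i-t_j]$. An arrow $i\to j$ is straight when segment $j$ continues segment $i$ in the same direction. A link is straight when the two segments are reverses of each other. Choose the segments so that a spanning tree is straight. Then $Z$ lies on the line $t_1=t_2=\dots=t$. On this line every factor that is not straight becomes

$$
[k\eta]\ \ (k\neq0),\qquad[\pm2t+k\eta],\qquad\text{or}\qquad[\pm t+k\eta+m],\qquad k\in\mathbb Z.
$$

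The first form is excluded because $Z\ne\emptyset$. The other two cannot vanish together. This leaves the three cases below.

When all arrows and links are straight, we can *fold*: any unpinned segment in the highest occupied interval can be reflected in its lower end, provided the zeros are present. Indeed, if that end is its head it has no incoming arrow, and if that end is its tail it has no outgoing arrow. The lowest interval folds upward in the same way.

To supply the zeros, take $C$ large and put

$$
\Pi=\prod_i\prod_\zeta\prod_{|q|\le C}[t_i+q\eta-\zeta].
$$

**Case 1: there is a pin.** All arrows and links are straight, and all pinned variables have the same segment. Since $\Pi$ does not vanish on $Z$, we may assume that it divides the numerator. Fold everything onto the pinned interval. No arrow remains, and Section 3.3 applies.

**Case 2: some factor becomes $[\pm2t+k\eta]$.** Again we may assume that $\Pi$ divides the numerator. At a point of $Z$ we have $v_i=\delta+k_i\eta/2$, with a common $\delta\in\{0,\pi i/2\}$ and integers $k_i$ of equal parity. An arrow $i\to j$ forces $k_i-k_j=2$, and a link forces $k_i+k_j=2$.

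If the largest $k_i$ is at least $3$, apply the head move $k_i\to4-k_i$. If the smallest is negative, apply the tail move $k_i\to-k_i$. Each move lowers $\sum|k_i-1|$, so we reach $0\le k_i\le2$. If all $k_i=1$, there are no arrows.

Otherwise let $A=\{i:k_i=2\}$ and $B=\{j:k_j=0\}$. Head moves in $A$ and tail moves in $B$ preserve these sets. Average over those moves with signs, and antisymmetrize within $A$ and within $B$. The term becomes the left side of (3.5), with $\xi_i=y_i$ on $A$ and $\xi_j=x_j$ on $B$, multiplied by a polynomial divisible by

$$
\prod_{j\in B}\Big(\operatorname{sh}2v_j\prod_k(x_j-X_k)\Big).
$$

Expand the determinant and use

$$
\frac{\operatorname{sh}2v_j}{y_i-x_j}=\coth(v_i-v_j-\eta)-\coth(v_i+v_j-\eta).
$$

Each $j\in B$ now meets at most one factor. If that factor is an arrow, a tail move turns it into a link.

**Case 3: all factors are straight.** Now $Z$ is the whole line, on which $\Pi$ has zeros. Here admissibility is needed.

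Let $\Pi_{\zeta,q}$ be $\Pi$ with the factors belonging to one pair $(\zeta,q)$ omitted. These polynomials have no common zero on $Z$, so we may assume that one of them divides the numerator. Translate the labels so that $q=0$, and put $s_i=[t_i-\zeta]$. The reflections in nonzero integers that we need are then allowed. Segment $i$ may be reflected in $0$ if $s_i$ divides the numerator.

Fold from both sides until only four kinds of segment remain:

$$
A_\pm:\ (\pm1,0),\qquad B_\pm:\ (0,\pm1).
$$

Arrows go from $A_+$ to $B_-$ and from $A_-$ to $B_+$. Write $A=A_+\cup A_-$ and $B=B_+\cup B_-$. Put the term over the denominator $\prod_{i\in A,j\in B}(s_i-s_j)$, and antisymmetrize within each of the four groups. Both operations preserve admissibility.

The numerator is now $\Pi_{\zeta,0}$, times four Vandermonde products, times a polynomial $\mathcal N$ symmetric in each group. By (3.2), $\mathcal N$ vanishes at $s_i=s_j=0$ for $(i,j)\in A_+\times B_-$ and for $(i,j)\in A_-\times B_+$.

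For a group $Y$ put $s_Y=\prod_{i\in Y}s_i$. On polynomials symmetric in $Y$, the restriction $s_i=0$ has kernel generated by $s_Y$. The two vanishing conditions involve disjoint sets of variables. Hence

$$
\mathcal N\in(s_{A_+},s_{B_-})\cdot(s_{A_-},s_{B_+}),
$$

with coefficients symmetric in each group. We treat the four generators separately.

- **$s_{A_+}s_{B_+}$.** Reflect $A_+$ and $B_+$ in $0$. No arrow remains.
- **$s_{A_-}s_{B_-}$.** Reflect $A_-$ and $B_-$ in $0$. No arrow remains.
- **$s_{A_+}s_{A_-}$.** Reflect $A_+$ onto $A_-$ and antisymmetrize in all of $A$. Apply (3.5) to $A$ and $B_+$, so that the arrows form a matching. For each arrow $i\to j$ write $s_i/(s_i-s_j)=1+s_j/(s_i-s_j)$. Every surviving arrow then carries the zero $s_j$, and a tail move at $j$ turns it into a link.
- **$s_{B_+}s_{B_-}$.** Reflect $B_+$ onto $B_-$, antisymmetrize in $B$, and apply (3.5) to $A_+$ and $B$. Write $s_j/(s_i-s_j)=-1+s_i/(s_i-s_j)$ and use head moves.

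In every case Section 3.3 applies, and (3.3) is proved.

### 3.5 Removal of the moments

We now have $I(F_\epsilon)=\mathcal P(\varphi,\omega,\chi,\kappa)$ for all data. We show that the moments may be set to zero in $\mathcal P$. This matters in the massless regime, where the integrals for high moments diverge.

Enlarge a datum by a large real point $u$, with associated number $N=1/\theta$. At $\theta=0$ we recover the original functionals. Put $\delta_u=\operatorname{sh}2u\;\partial_\theta|_{\theta=0}$. Equation (2.5) gives

$$
\delta_u\ell_k(f)=\operatorname{sh}2u\;g_k(u)\,\big(f(u)-f(-u)+O(e^{-2u})\big),
$$

where the error is a functional supported on the $\pm\lambda_j$. Expanding (2.4) gives

$$
\operatorname{sh}2u\;g_k(u)=-4\sum_{r\ge1}\kappa_{r,k}\,e^{-2ru}.
$$

The function $F_\epsilon$ and the kernels in (2.6) stay bounded when any one variable tends to $\pm\infty$. So $\delta_u$ of each of $I(F_\epsilon),\varphi,\omega,\chi$ is $O(e^{-2u})$. On the other hand, the Laurent series of $\delta_u\kappa_{r,k}$ in $e^{-2u}$ has constant term $4\operatorname{sh}(2r\eta)\kappa_{r,k}$.

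Taking constant terms in $\delta_uI(F_\epsilon)=\delta_u\mathcal P$, we find that $\mathcal D\mathcal P$ vanishes on all data, where

$$
\mathcal D=\sum_{r,k}\operatorname{sh}(2r\eta)\,\kappa_{r,k}\frac{\partial}{\partial\kappa_{r,k}}.
$$

Repeating the argument, $\mathcal D^j\mathcal P$ vanishes on all data for every $j\ge1$.

Monomials are eigenvectors of $\mathcal D$, with eigenvalues $\sum_rn_r\operatorname{sh}2r\eta$. Such an eigenvalue is nonzero in $\mathbb K$ whenever the monomial contains a moment. Hence $\mathcal P-\mathcal P|_{\kappa=0}$ is a linear combination of the $\mathcal D^j\mathcal P$ with $j\geq1$, and it vanishes on all data. Theorem 1 follows, with

$$
P_\epsilon=\mathcal P|_{\kappa=0}\Big/\prod_{i<j}(X_j-X_i).\qquad\blacksquare
$$

## 4 Correlation functions

### 4.1 The half-infinite chain

Let $-1<\Delta<1$ and $h\le0$. Positive $h$ follows by reversing all spins. Then

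$$
\eta=i\gamma,\quad0<\gamma<\pi,\qquad \mu=i\mu',\quad\pi/2\le\mu'<\pi.
$$

We leave the far end free, $\nu=\pi i/2$. For $0<d<\frac12$, let $\langle\cdot\rangle_{L,d}$ be the expectation in the lowest eigenvector of $H$ with $\lfloor dL\rfloor$ down spins.

Write $\beta=\eta/2+b$ and $\beta'=\eta/2+b'$, and set

$$
\varrho(v)=\frac1{2\gamma\operatorname{ch}(\pi v/\gamma)},\qquad\psi_b(v)=\varrho(v+b)-\varrho(v-b),\qquad k(v,v')=\coth(v+v'-\eta)\big(c(v')-c(v)\big).
$$

With all integrals over $\mathbb R$, define

$$
\begin{aligned}
\varphi_\infty(\beta)&=\coth(\mu+b)+\int\psi_b(v)\,c(v)\,dv,\\
\omega_\infty(\beta,\beta')&=\coth(b+b')-\coth(b+b'+\eta)+\int\frac{\operatorname{sh}\eta\;\psi_b(v)\,dv}{\operatorname{sh}^2(v+b')-\operatorname{sh}^2(\eta/2)},\\
\chi_\infty(\beta,\beta')&=k(\beta,\beta')+\int\big(\psi_b(v)k(v,\beta')+\psi_{b'}(v)k(\beta,v)\big)dv+\iint\psi_b(v)\psi_{b'}(v')k(v,v')\,dv\,dv'.
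\end{aligned} \tag{4.1}
$$

**Theorem 2.** *The function $G^\infty_\epsilon=P_\epsilon(\varphi_\infty,\omega_\infty,\chi_\infty)$ extends holomorphically in $(\eta,\mu,\beta_1,\dots,\beta_n)$ to a neighbourhood of $(i\gamma,i\mu',i\gamma/2,\dots,i\gamma/2)$. For every local operator $O$,*

$$
\lim_{d\uparrow1/2}\ \limsup_{L\to\infty}\ \Big|\langle O\rangle_{L,d}-\sum_\epsilon a_\epsilon(O)\,\partial_{\beta_1}\cdots\partial_{\beta_n}G^\infty_\epsilon\big|_{\beta_k=\eta/2}\Big|=0. \tag{4.2}
$$

No genericity of $\Delta$ or $h$ is required, since the poles of the coefficients of $P_\epsilon$ are removable in $G^\infty_\epsilon$.

*Proof.* By Appendix B, for large $L$ the state is a regular Bethe state with real roots. Its largest root $\Lambda$ stays bounded as $L\to\infty$, and $\liminf_L\Lambda\to\infty$ as $d\uparrow\frac12$. Moreover $N_j=-2\pi i\,z'(\lambda_j)/\operatorname{sh}2\lambda_j$, where $z$ is the counting function. For bounded Lipschitz $f$,

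$$
\sum_{\lambda=\pm\lambda_j}\frac{f(\lambda)}{z'(\lambda)}=\int_{-\Lambda}^\Lambda f(v)\,dv+O(1/L). \tag{4.3}
$$

Consider the datum with these $\lambda_j,N_j$ but with all $\rho_k=1$. Let $\widetilde G_\epsilon$ be the right side of (3.1) for this datum. Keeping $\lambda_j,N_j$ fixed, we let $(\eta,\mu,\beta_k)$ vary in a small complex polydisc independent of $L$ and $d$. Put

$$
\mathcal K(u)=\frac{\coth(u-\eta)-\coth(u+\eta)}{2\pi i},
$$

and let $\mathcal K_0$ be the same function with $\eta/2$ in place of $\eta$. In terms of $\psi=-\operatorname{sh}2u\;g_\beta(u)/2\pi i$, equations (2.4) and (2.5) say that $W_j=\psi(\lambda_j)/z'(\lambda_j)$ and

$$
\psi(u)+\sum_{\lambda=\pm\lambda_j}\mathcal K(u-\lambda)\frac{\psi(\lambda)}{z'(\lambda)}=\mathcal K_0(u+b)-\mathcal K_0(u-b). \tag{4.4}
$$

At the centre of the polydisc $\|\mathcal K\|_{L^1}=|1-2\gamma/\pi|<1$, and the strict bound persists nearby. By (4.3), the sum in (4.4) is a contraction in the supremum norm for large $L$. Thus $\psi$ is within $O(1/L)$ of the solution of the integral equation on $[-\Lambda,\Lambda]$.

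The integral operator is also a contraction in $L^1$. So, as $\Lambda\to\infty$, that solution converges in $L^1$ to the solution on $\mathbb R$, which is $\psi_b$ by Fourier transformation. The kernels in (2.6) are bounded and Lipschitz in their real arguments. Therefore $\varphi-\varphi_\infty$, $\omega-\omega_\infty$ and $\chi-\chi_\infty$ tend to zero in the iterated limit, uniformly on the polydisc.

Next, $\widetilde G_\epsilon$ is holomorphic on the whole polydisc. The denominators $y_i-x_j$ do not vanish when $v_j$ is real. If $v_j=\beta_k$, then either $k<j$ and $F_\epsilon=0$, or $k\ge j$ and $y_i-X_k$ cancels against the numerator. Finally, $I(F_\epsilon)$ vanishes when two $\beta_k$ coincide, which removes the poles of the prefactor in (3.1).

By Section 3, $\widetilde G_\epsilon=P_\epsilon(\varphi,\omega,\chi)$. Multiply by a common denominator of $P_\epsilon$ and by $\prod_{k<l}\operatorname{sh}(\beta_k+\beta_l-\eta)$. The product converges uniformly. Cauchy's formula, on a circle that avoids the zeros of this fixed multiplier, shows that $\widetilde G_\epsilon$ itself converges uniformly near the centre. Its limit is the asserted extension of $G^\infty_\epsilon$, and all Taylor coefficients converge.

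It remains to compare $\widetilde G_\epsilon$ with $G_\epsilon$. Since $\rho(\eta/2+b)=1+O(b^{2L})$, their difference vanishes to order $2L-O(1)$ along generic rays through $\beta_k=\eta/2$. So any fixed Taylor coefficient is the same for both when $L$ is large, and (2.2) holds with $\widetilde G_\epsilon$. That identity extends to $\gamma=\pi/2$ by continuity at fixed $L$. This proves (4.2). $\blacksquare$

### 4.2 Explicit formulas

The first two polynomials are $G_1=\varphi_1$ and

$$
G_{11}=1+2\coth\eta\;\omega_{12}+\frac{2\operatorname{ch}\eta\operatorname{sh}2\mu\,(\varphi_2-\varphi_1)+\big(2\operatorname{ch}\eta\operatorname{ch}2\mu-\operatorname{ch}2\beta_1-\operatorname{ch}2\beta_2\big)\chi_{12}}{\operatorname{ch}2\beta_2-\operatorname{ch}2\beta_1}. \tag{4.5}
$$

To derive (4.5), put $D=\operatorname{sh}2\mu\operatorname{sh}\eta$, $d_k=X_k-X(m)$, $e_k=D-d_k$ and $\tilde c=\coth(v-m-\eta)$. Partial fractions in $v_1$ and one tail move in $v_2$ give $I(F_{11})=J[r]+I(c\otimes s)$, where

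$$
r=\frac{(x-X_1)(x-X_2)\,\tilde c}{x-X(m)}=\text{const}+\frac{\operatorname{sh}2v}2+\frac{e_1e_2\tilde c-d_1d_2c}{D}-\frac{d_1d_2\coth\eta}{x-X(m)},
$$

$$
s=\frac{e_2(x-X_1)\,c}{X(m+\eta)-x}=\text{const}\cdot c-\frac{e_1e_2\tilde c}{D}+\frac{e_1e_2\coth\eta}{x-X(m+\eta)}.
$$

The addition formula for $\coth$ gives $J[\tilde c]=\chi_{12}+I(c\otimes\tilde c)$. Section 3.3 gives $J[1]=0$ and

$$
J[\operatorname{sh}2v]=2(X_2-X_1)(1+\omega_{12}\coth\eta),\qquad J\Big[\frac{d_1d_2}{x-X(m)}\Big]=(X_1-X_2)\omega_{12}+d_1\varphi_1-d_2\varphi_2.
$$

Adding these contributions and dividing by $X_2-X_1$ yields (4.5).

Formula (4.5) determines the correlations on the first bond. Let $C_{rs}$ be the coefficient of $b_1^rb_2^s$ in $G_{11}-\varphi_1\varphi_2$, where $\beta_k=\eta/2+b_k$. Then, in the half-infinite chain,

$$
\langle\sigma_1^z\rangle=-\operatorname{sh}^2\mu\;\varphi'(\eta/2),\qquad
\langle\sigma_1^x\sigma_2^x\rangle=-\tfrac12\operatorname{sh}\eta\operatorname{sh}^4\mu\;C_{21},\qquad
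\langle\sigma_1^z\sigma_2^z\rangle=1-\tfrac12\operatorname{sh}^2\eta\operatorname{sh}^4\mu\;C_{22}. \tag{4.6}
$$

For $\mathcal H_B$ the sign of $\langle\sigma^x_1\sigma^x_2\rangle$ is reversed. To see (4.6), note that at finite length (A.2) gives

$$
\Big(\frac{T^1}{\tau}-\varphi\Big)|\lambda\rangle=-\frac1{\operatorname{sh}^2\mu}\Big(b+\frac{b^2(H-E)}{2\operatorname{sh}\eta}\Big)\big(\sigma_1^z-\langle\sigma^z_1\rangle\big)|\lambda\rangle+O(b^3),
$$

and likewise on the left. Now use $\sigma_1^zH\sigma_1^z=H-2(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)$ and $(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)^2=2-2\sigma_1^z\sigma_2^z$, and pass to the limit as above.

At $\Delta=h=0$ the integrals for these coefficients are elementary, with $C_{21}=-16i/3\pi$ and $C_{22}=-2-128/9\pi^2$. Then (4.6) gives the free fermion values $\langle\sigma_1^x\sigma_2^x\rangle=-8/3\pi$ and $\langle\sigma_1^z\sigma_2^z\rangle=-64/9\pi^2$.

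## Appendix A. Bethe vectors

Put $\mathcal A=U_{++}$ and $\mathcal B(u)=U_{+-}(u)/\operatorname{sh}(2u-\eta)$, and let $|0\rangle$ have all spins up. The following facts are due to Sklyanin [13]. The $\mathcal B(u)$ commute and are even in $u$, and

$$
\mathcal A(u)|0\rangle=\operatorname{sh}(u+\nu-\tfrac\eta2)\operatorname{sh}^{2L}(u+\tfrac\eta2)|0\rangle,\qquad
T(u)=\sum_\pm\frac{\operatorname{sh}(m\pm u)\,\mathcal A(\pm u)}{\operatorname{sh}(\pm2u)\operatorname{sh}(\pm2u-\eta)},
$$

$$
\mathcal A(u)\mathcal B(v)=\frac{X(u-\eta)-X(v)}{X(u)-X(v)}\mathcal B(v)\mathcal A(u)+\sum_\pm\frac{\operatorname{sh}\eta\operatorname{sh}(2u-\eta)}{\operatorname{sh}(u\mp v)\operatorname{sh}(\pm2v)}\mathcal B(u)\mathcal A(\pm v).
$$

For a finite set $w$, whose elements matter only up to sign, write $|w\rangle=\prod_{v\in w}\mathcal B(v)|0\rangle$ and $Q_w(u)=\prod_{v\in w}(X(u)-X(v))$. Commuting $\mathcal A$ to the right gives the usual off-shell action,

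$$
T(u)|w\rangle=\sum_{v\in\pm(w\cup u)}p(v)\frac{Q_w(v-\eta)}{Q_{(w\cup u)\setminus v}(v)}\,\big|(w\cup u)\setminus v\big\rangle. \tag{A.1}
$$

The vectors $|w\rangle$ do not depend on $\mu$. So $T^1(u)$ acts by the same formula with $p$ replaced by $\partial_\mu p=c\,p$.

The Gaudin formula [3, §4.3] states that the pairing of the left and right Bethe vectors is the Gaudin determinant times a product of elementary hyperbolic factors. These factors are finite and nonzero for a regular state.

Finally, for $L\ge2$ and $\operatorname{sh}2\eta\ne0$, there is a scalar $\mathsf n(b,\mu)$ such that

$$
T(\tfrac\eta2+b)=\mathsf n(b,\mu)\exp\Big(\frac{bH}{\operatorname{sh}\eta}+O(b^3)\Big),\qquad\partial_\mu\log\mathsf n=\coth\mu+O(b^2). \tag{A.2}
$$

To check this, let $\check R$ be $R$ composed with the permutation. Then $U=\check R_{01}\check R_{12}\cdots K_L\cdots\check R_{12}\check R_{01}$, with all arguments equal to $b$. Up to scalars, each factor is inverted by $b\to-b$. Hence

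$$
U\propto\exp\big(b(H_{01}+H^\circ)/\operatorname{sh}\eta+O(b^3)\big),
$$

where $H_{01}$ is the bond term on sites $0,1$ and $H^\circ$ is $H$ without the field at site 1. Taking the trace with $K_0$ gives (A.2), up to a possible multiple of $b^2\sigma_1^z$ in the exponent. That multiple vanishes, because the $T(u)$ commute while $[H,\sigma_1^z]\ne0$.

## Appendix B. Roots of the ground state

We prove the facts used in Section 4.1. Fix $d<\frac12$, and put $M=\lfloor dL\rfloor$ and $\vartheta_a(u)=2\arctan(\cot a\,\operatorname{th}u)$. For real roots, define the counting function by

$$
2\pi z(u)=2L\vartheta_{\gamma/2}(u)+\vartheta_{\mu'-\gamma/2}(u)+\vartheta_{(\pi-\gamma)/2}(u)+\vartheta_\gamma(2u)-\sum_{\lambda=\pm\lambda_j}\vartheta_\gamma(u-\lambda).
$$

Then $\rho=(1-e^{2\pi iz})^{-1}$, so the conditions $z(\lambda_j)=j$ imply the Bethe equations. Since $1/N_j$ is the residue of $\rho$ in the variable $X$, we get $N_j=-2\pi i\,z'(\lambda_j)/\operatorname{sh}2\lambda_j$. Also $\vartheta_\gamma'=2\pi\mathcal K$ and $\vartheta'_{\gamma/2}=2\pi\mathcal K_0$.

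**The limiting density.** Let $\varrho_\Lambda$ solve $\varrho_\Lambda+\mathcal K*(1_{[-\Lambda,\Lambda]}\varrho_\Lambda)=\mathcal K_0$ on $\mathbb R$. For $\gamma\ge\pi/2$ we have $\mathcal K\le0$, so $\varrho_\Lambda\ge\mathcal K_0>0$. For $\gamma<\pi/2$, rewrite the equation as $\varrho_\Lambda=\varrho+\mathcal S*(1_{|u|>\Lambda}\varrho_\Lambda)$, where $\mathcal S$ has Fourier transform

$$
\frac{\operatorname{sh}((\pi/2-\gamma)k)}{2\operatorname{sh}((\pi-\gamma)k/2)\operatorname{ch}(\gamma k/2)}.
$$

Thus $\mathcal S$ is a convolution of positive functions, of total mass less than one, and $\varrho_\Lambda\ge\varrho>0$.

Put $\mathsf d(\Lambda)=\int_{-\Lambda}^\Lambda\varrho_\Lambda$. Integrating the equation over $\mathbb R$ gives

$$
2(1-\gamma/\pi)\big(\tfrac12-\mathsf d(\Lambda)\big)=\int_{|u|>\Lambda}\varrho_\Lambda>0.
$$

By the $L^1$ contraction, $\mathsf d(\Lambda)\to\frac12$ as $\Lambda\to\infty$, locally uniformly in $\gamma$.

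**An a priori estimate.** Join $(\pi/2,\pi/2)$ to $(\gamma,\mu')$ by a straight path. Choose $\Lambda_0$ with $\mathsf d(\Lambda_0)>d$ along the whole path. Call a solution of $z(\lambda_j)=j$ *good* if $0<\lambda_1<\dots<\lambda_M=\Lambda<\Lambda_0$ and $z'>0$ on $[-\Lambda_0,\Lambda_0]$.

For a good solution, $z$ increases by one between consecutive points of $\{0,\pm\lambda_j\}$. Therefore

$$
\Big|\sum_{\lambda=\pm\lambda_j}f(\lambda)-\int_{-\Lambda}^\Lambda fz'\Big|\le\int_{-\Lambda}^\Lambda|f'|. \tag{B.1}
$$

Insert this in the formula for $z'$ and use $\|\mathcal K\|_{L^1}<1$. Uniformly along the path,

$$
z'=2L\varrho_\Lambda+O(1),\qquad\mathsf d(\Lambda)=d+O(1/L). \tag{B.2}
$$

In particular, $z'$ is bounded below by a positive multiple of $L$ on $[-\Lambda_0,\Lambda_0]$. Since $z''=O(L)$, applying (B.1) to $f/z'$ gives (4.3). The second relation in (B.2) shows that $\liminf_L\Lambda\to\infty$ as $d\uparrow\frac12$.

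The Gaudin matrix is $z'(\lambda_j)\delta_{jl}+\mathcal K(\lambda_j-\lambda_l)-\mathcal K(\lambda_j+\lambda_l)$. It is invertible for large $L$, because the sum in (4.4) is a contraction. Hence a good solution is regular.

**Continuation.** At $\gamma=\mu'=\pi/2$ the equations read $\vartheta_{\pi/4}(\lambda_j)=\pi j/(L+1)$, and this solution is good. For large $L$, good solutions continue locally by the implicit function theorem. By (B.2), a limit of good solutions is good. So the solution continues along the whole path, and its Bethe vector is nonzero by the Gaudin formula.

By (A.2), and by continuity at $\gamma=\pi/2$, its energy relative to $|0\rangle$ is

$$
-\sum_j\frac{2\sin^2\gamma}{\operatorname{sh}^2\lambda_j+\sin^2(\gamma/2)}.
$$

At the starting point this equals $-4\sum_{j\le M}\cos\frac{\pi j}{L+1}$, the lowest free fermion energy with $M$ particles. By the Perron–Frobenius theorem, the lowest eigenvalue in this sector is simple along the whole path. The continued Bethe vector therefore remains the lowest eigenvector.
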